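\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\nr}{Nrd}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\Der}{\mathsf{D}}
\newcommand{\DerC}{\mathsf{C}}
\newcommand{\ud}{\underline{d}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[On reduced determinant functors]{On reduced determinant functors:\\ a construction via cohomology}
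\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained construction of the reduced determinant functor of Burns and Sano for orders in semisimple algebras. The determinant of a complex is obtained as a lattice in the determinant line of its cohomology, and no extension theorem for determinant functors is used. We also correct the grading in the original statement.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cA$ be an order in a finite-dimensional semisimple algebra $A$ over a number field or a $p$-adic field. Burns and Sano \cite[Th.~5.4]{BS} attach to each bounded complex of locally-free $\cA$-modules a graded invertible module over a commutative ring $\xi(\cA)$, the `Whitehead order'. Their construction is functorial on isomorphisms in the derived category and multiplicative on exact triangles. The purpose of this note is to give a simpler proof of their theorem.

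The original proof starts from a general theory of `reduced Rubin lattices', from which it derives a determinant functor on modules. It then passes to complexes by appealing to the constructions of Knudsen and Mumford \cite{KM}, once over $\cA$ and once over $A$, and compares the two resulting functors in order to treat exact triangles. For the passage to complexes one could instead quote Knudsen's extension theorem \cite[Th.~2.3]{K} and, over $A$, Breuning's theorem of the heart \cite[Th.~5.2]{Br}, but the work is then done in the proofs of those theorems. We use none of these results. Nor do we need maximal orders, completions, Roiter's Lemma or the general theory of Rubin lattices. The prerequisites are linear algebra and the basic properties of derived categories.

In outline, we define the determinant on cohomology from the start, so that it is automatically a functor on the derived category. Over a field, the only axiom that then requires an argument is associativity for a filtration with three graded pieces. In \S\ref{fields} we split such a filtered complex into summands in each of which one graded piece is zero, and for these there is nothing to check. In \S\ref{orders} a single pairing formula gives a $\xi(\cA)$-lattice in the determinant line of each locally-free module. In \S\ref{functors} we show that the resulting lattice for a complex does not depend on the choice of resolution. Every required diagram then commutes because it commutes over a field.

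Several ingredients are borrowed. The objects of \S\ref{orders} and the formula (\ref{pairing}) are due to Burns and Sano, who build on Burns and Flach \cite[\S2]{BF}, and identities are also checked on the generic fibre in both \cite{KM} and \cite{BS}. The determinant of a long exact sequence and the treatment of acyclic complexes come from the theory of Whitehead torsion (see Milnor \cite{M}), and determinant functors are built from cohomological functors in \cite{Br}. Our splitting of filtered complexes is Barannikov's normal form \cite{Ba}, which Pushkar and Tyomkin \cite{PT} have used to compute torsion. The deduction of the nine-term axiom from associativity is standard (cf.\ \cite{D,K}).

One point in the statement of \cite[Th.~5.4]{BS} has to be corrected. Reduced ranks are treated there as locally-constant functions on ${\rm Spec}(\xi(\cA))$, which they need not be. We therefore regard them as functions on the set of simple components of $A$, and prove the theorem in this form for every order $\cA$. Whenever the original statement is meaningful, this gives exactly that statement (see Remark \ref{grading}).

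\section{Determinants over fields}\label{fields}

In this section $k$ is a field.

\subsection{Graded lines}

\subsubsection{}A `graded line' is a one-dimensional $k$-space together with an integer, its degree. Tensor factors are always reordered by the Koszul rule, so that interchanging lines of degrees $a$ and $b$ introduces the sign $(-1)^{ab}$.

We write $\ell^{-1}$ for the dual of $\ell$, with the opposite degree, and ${\rm ev}_\ell:\ell\otimes\ell^{-1}\to k$ for evaluation. We identify $\ell^{-1}\otimes m^{-1}$ with $(\ell\otimes m)^{-1}$ in the unique way for which ${\rm ev}_{\ell\otimes m}={\rm ev}_\ell\otimes{\rm ev}_m$ after reordering. This is the naive identification multiplied by the Koszul sign. By its uniqueness, inversion is a symmetric monoidal functor, acting on isomorphisms by the inverse transpose.

\subsubsection{}For a finite-dimensional space $U$, let $\det(U)$ be its top exterior power, in degree $\dim(U)$. For a finite-dimensional $\ZZ$-graded space $H$ we put
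\[ [H]:={\bigotimes}_{n}\det(H^n)^{(-1)^n}.\]
If $U$ is a graded subspace of $H$, then exterior multiplication gives an isomorphism
\begin{equation}\label{wedge} [U]\otimes[H/U]\cong[H].\end{equation}
The special case $[H]\otimes[H']\cong[H\oplus H']$ makes $[-]$ a symmetric monoidal functor. If $\partial:K\to B$ is an isomorphism of degree one, then identifying $K^n$ with $B^{n+1}$ and evaluating gives an isomorphism
\begin{equation}\label{cancel} [B]\otimes[K]\cong k.\end{equation}
Both maps are natural and commute with finite direct sums. For (\ref{wedge}) this is because it can be computed from any splitting, and for (\ref{cancel}) it is the rule ${\rm ev}_{\ell\otimes m}={\rm ev}_\ell\otimes{\rm ev}_m$.

\subsection{Long exact sequences}

Consider a long exact sequence
\[ \cdots\to H'\xrightarrow{u}H\xrightarrow{v}H''\xrightarrow{\partial}H'\to\cdots\]
of finite-dimensional graded spaces, in which $u$ and $v$ have degree zero and $\partial$ has degree one. Applying (\ref{wedge}) three times, and (\ref{cancel}) to $\partial:\cok(v)\cong\im(\partial)$, we define
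\[ j:[H']\otimes[H'']\cong[\im\partial]\otimes[\im u]\otimes[\im v]\otimes[\cok v]\cong[\im u]\otimes[\im v]\cong[H].\]

\begin{lemma}\label{j lemma}\
\begin{itemize}
\item[(i)] The map $j$ commutes with isomorphisms, and with finite direct sums, of long exact sequences.
\item[(ii)] If $\partial=0$, then $j$ is the map (\ref{wedge}). In particular, $j=[u]$ if $H''=0$, and $j=[v]^{-1}$ if $H'=0$.
\end{itemize}
\end{lemma}

\begin{proof} Claim (i) holds for each of the maps of which $j$ is composed. In (ii) the spaces $\im(\partial)$ and $\cok(v)$ are zero.\end{proof}

A complex $X$ of $k$-spaces is `perfect' if its total cohomology $H(X)$ is finite-dimensional, and we then set $\Det(X):=[H(X)]$. The cohomology sequence of a short exact sequence, or of an exact triangle, of perfect complexes $X\to Y\to Z$ thus gives an isomorphism
\[ j:\Det(X)\otimes\Det(Z)\to\Det(Y).\]
We normalise exact triangles so that the third arrow $w$ in the triangle of a short exact sequence induces the usual connecting map. (With the opposite convention, one uses $-w$ to define $j$.)

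\subsection{Filtered complexes}

The following form of Barannikov's decomposition needs no finiteness hypothesis.

\begin{lemma}\label{split} A complex of $k$-spaces with a filtration $0=X_0\subseteq X_1\subseteq X_2\subseteq X_3=X$ by subcomplexes is the direct sum of three filtered complexes, in the $a$-th of which the $a$-th graded piece is zero.
\end{lemma}

\begin{proof} Call a basis `adapted' to a chain of subspaces if it contains a basis of each of them. Two finite chains $(U_a)$ and $(W_b)$, each running from zero to the whole space, have a common adapted basis: take the union of bases of complements to $(U_{a-1}\cap W_b)+(U_a\cap W_{b-1})$ in $U_a\cap W_b$.

Let $\delta$ be the differential of $X$ and put $B:=\delta X$. Working degree by degree, choose a basis $\{y\}$ of $B$ adapted to both $(B\cap X_a)$ and $(\delta X_a)$, and write each $y$ as $\delta x_y$ with $x_y$ in the smallest possible $X_a$. Choose also a basis of $H(X)$ adapted to the images of the spaces $H(X_a)$, and represent each of its elements by a cocycle $z$ in the smallest possible $X_a$.

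The elements $x_y$, $z$ and $y$ form a basis of $X$ that is adapted to $(X_a)$. Indeed, an element of $X_a$ becomes a cocycle on subtracting a combination of those $x_y$ that lie in $X_a$, and then lies in $B\cap X_a$ on subtracting a combination of those $z$ that lie in $X_a$. Hence $X$ is the filtered direct sum of the subcomplexes $kz$ and $kx_y\oplus ky$. Each of these has dimension at most two, so one of its three graded pieces is zero. We group them according to the first such piece.
\end{proof}

\begin{proposition}\label{nine}\
\begin{itemize}
\item[(i)] For perfect complexes $X_1\subseteq X_2\subseteq X_3$ the following diagram commutes.
\[\begin{CD}
\Det(X_1)\otimes\Det(X_2/X_1)\otimes\Det(X_3/X_2) @>j\otimes1>> \Det(X_2)\otimes\Det(X_3/X_2)\\
@V1\otimes jVV @VVjV\\
\Det(X_1)\otimes\Det(X_3/X_1) @>j>> \Det(X_3)
\end{CD}\]
\item[(ii)] Suppose that the rows and columns of the commutative diagram
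\begin{equation}\label{3x3}\begin{CD}
X @>>> Y @>>> Z\\ @VVV @VVV @VVV\\
X' @>>> Y' @>>> Z'\\ @VVV @VVV @VVV\\
X'' @>>> Y'' @>>> Z''
\end{CD}\end{equation}
are short exact sequences of perfect complexes. Then the two isomorphisms
\[ \Det(X)\otimes\Det(Z)\otimes\Det(X'')\otimes\Det(Z'')\to\Det(Y')\]
that $j$ induces, via $\Det(Y)\otimes\Det(Y'')$ and via $\Det(X')\otimes\Det(Z')$, are equal.
\end{itemize}
\end{proposition}

\begin{proof} By Lemmas \ref{j lemma}(i) and \ref{split}, it suffices to prove (i) when one of the three graded pieces is zero. In that case Lemma \ref{j lemma}(ii) shows that each route consists of an identity map and the map $j$ of one and the same short exact sequence.

By (i), a finite filtration by perfect complexes gives an isomorphism from the product of the determinants of its graded pieces to the determinant of the whole complex, which is independent of bracketing. In (ii), regard $Y$ and $X'$ as subcomplexes of $Y'$. Their intersection is $X$, and we write $S$ for their sum. The two maps in question are those of the filtrations
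\[ X\subseteq Y\subseteq S\subseteq Y'\quad\text{and}\quad X\subseteq X'\subseteq S\subseteq Y'.\]
Now bracket the two middle pieces first. Since $S/X=Y/X\oplus X'/X=Z\oplus X''$, Lemma \ref{j lemma}(ii) shows that both maps are the direct sum isomorphism $\Det(Z)\otimes\Det(X'')\cong\Det(S/X)$ followed by the map of the filtration $X\subseteq S\subseteq Y'$.
\end{proof}

\section{Whitehead orders and reduced Rubin lattices}\label{orders}

From now on $R$ is a Dedekind domain whose fraction field $F$ is a finite extension of $\QQ$ or $\QQ_p$, and $\cA$ is an $R$-order in a finite-dimensional semisimple $F$-algebra $A$. We write $\zeta(-)$ for the centre of a ring and $(-)_{(\frp)}$ for localisation at a prime $\frp$ of $R$.

Let $A_i$, for $i\in I$, be the simple components of $A$. For each $i$ we fix a splitting field $E_i$ of $A_i$, a simple $A_i\otimes_{\zeta(A_i)}E_i$-module $V_i$, of dimension $d_i$ say, and an ordered $E_i$-basis of $V_i$. We denote this family of bases by $\varpi$ and put
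\[ E:={\prod}_{i}E_i,\qquad V:={\bigoplus}_{i}V_i,\qquad V^*:=\Hom_E(V,E),\qquad \ud:=(d_i)_i\in\ZZ^I.\]
Linear algebra over $E$, including all of \S\ref{fields}, is done componentwise, so that degrees lie in $\ZZ^I$. The reduced norm $\nr(N)\in\zeta(A)\subseteq E$ of $N\in{\rm M}_n(A)$ is the determinant of $N$ acting on $V^n$.

\subsection{The Whitehead order}

In \cite[Def.~3.1]{BS} the Whitehead order $\xi=\xi(\cA)$ is defined as $\bigcap_\frp\xi(\cA_{(\frp)})$, where $\xi(\cA_{(\frp)})$ is the $R_{(\frp)}$-span of the reduced norms of all square matrices over $\cA_{(\frp)}$. The following global description is known (see \cite[\S2.2]{BS2}).

\begin{lemma}\label{xi} The module $\xi$ is the $R$-span of the reduced norms of all square matrices over $\cA$. It is an $R$-subalgebra of $\zeta(A)$ in which, for each $s\in R$, the element $\nr(s)$ divides a power of $s$.
\end{lemma}

\begin{proof} Let $\xi'$ be the span in question. It contains $1$, and block-diagonal matrices show that it is a ring. The element $\nr(s)=(s^{d_i})_i$ is a root of $\prod_i(t-s^{d_i})\in R[t]$, and so divides the constant term $\pm s^{\sum_id_i}$ in $\xi'$.

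Given $N\in{\rm M}_n(\cA_{(\frp)})$, choose $s\in R\setminus\frp$ with $sN\in{\rm M}_n(\cA)$. Then $\nr(s)$ is a unit of $\xi'_{(\frp)}$, and so $\nr(N)=\nr(s)^{-n}\nr(sN)$ lies in $\xi'_{(\frp)}$. Hence $\xi(\cA_{(\frp)})=\xi'_{(\frp)}$, and intersecting over $\frp$ gives $\xi=\xi'$.
\end{proof}

Since $d_i^2\equiv d_i$ modulo $2$, the Koszul sign for lines of degrees $r\ud$ and $r'\ud$ is
\begin{equation}\label{sign} \bigl((-1)^{rr'd_i^2}\bigr)_i=\nr(-1)^{rr'}\in\xi^\times.\end{equation}

\subsection{Integral structures}

\subsubsection{}We use the following version of the notion of invertible fractional ideal.

\begin{definition} Let $\ell$ be a free $E$-module of rank one. A $\xi$-submodule $L$ of $\ell$ is a `lattice' if there is a $\xi$-submodule $L^{-1}$ of $\ell^{-1}$ such that the values $\langle x,y\rangle$, for $x\in L$ and $y\in L^{-1}$, lie in $\xi$ and generate its unit ideal.
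\end{definition}

\begin{lemma}\label{lattice} Let $L$ be a lattice in $\ell$.
\begin{itemize}
\item[(i)] One has $L=\{x\in\ell:\langle x,L^{-1}\rangle\subseteq\xi\}$ and $L^{-1}=\{y\in\ell^{-1}:\langle L,y\rangle\subseteq\xi\}$.
\item[(ii)] For each $\xi$-submodule $N$ of an $E$-module $W$, the map $N\otimes_\xi L\to W\otimes_E\ell$ is injective. In particular, $L$ is an invertible $\xi$-module, and a tensor product of lattices is a lattice.
\end{itemize}
\end{lemma}

\begin{proof} Write $1=\sum_a\langle x_a,y_a\rangle$ with $x_a\in L$ and $y_a\in L^{-1}$. As $\ell$ has rank one, $x=\sum_a\langle x,y_a\rangle x_a$ for every $x\in\ell$. This gives the first equality in (i), and the second follows by symmetry. It also shows that $L$ is finitely generated and projective, and that $x\mapsto\sum_a\langle x,y_a\rangle\otimes x_a$ is inverse to $E\otimes_\xi L\to\ell$. Hence $N\otimes_\xi L$ embeds in $W\otimes_\xi L=W\otimes_E\ell$. The case $N=L^{-1}$ gives $L^{-1}\otimes_\xi L\cong\xi$, and for two lattices one can take $(L_1\otimes L_2)^{-1}=L_1^{-1}\otimes L_2^{-1}$.
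\end{proof}

\subsubsection{}For a left $\cA$-module $M$ we put $TM:=V^*\otimes_\cA M=V^*\otimes_A(F\otimes_RM)$. The functor $T$ is exact because $A$ is semisimple.

Suppose that $M$ is `locally-free' of rank $r=\rk(M)$, that is, $M$ is finitely generated and $M_{(\frp)}\cong\cA_{(\frp)}^r$ for all $\frp$. Then $M$ is projective, and $TM$ has dimension $r\ud$. In the notation of \cite{BS}, this dimension is the reduced rank ${\rm rr}_A(M_F)$, and $\det(TM)$ is the reduced exterior power $\bigwedge_A^rM_F$.

For $v\in V$ and $\varphi\in M^*:=\Hom_\cA(M,\cA)$, let $v\otimes\varphi$ denote the functional $v^*\otimes x\mapsto v^*(\varphi(x)v)$ on $TM$. In each component, let $(v_t)$ be the basis given by $\varpi$ and $(v_t^*)$ the dual basis. For $x_1,\dots,x_r\in M$ and $\varphi_1,\dots,\varphi_r\in M^*$ we set
\[ \wedge_ax_a:=\wedge_a\wedge_t(v_t^*\otimes x_a)\in\det(TM),\qquad \wedge_b\varphi_b:=\wedge_b\wedge_t(v_t\otimes\varphi_b)\in\det(TM)^{-1},\]
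where top exterior powers are paired by the determinant. The scalars $v_t^*(\varphi_b(x_a)v_{t'})$ form the matrix by which $(\varphi_b(x_a))_{a,b}\in{\rm M}_r(\cA)$ acts on $V^r$, and so
\begin{equation}\label{pairing} \langle\wedge_ax_a,\wedge_b\varphi_b\rangle=\nr\bigl((\varphi_b(x_a))_{a,b}\bigr)\in\xi.\end{equation}

Let $L(M)$ and $L^*(M)$ be the $\xi$-spans of all elements $\wedge_ax_a$ and of all elements $\wedge_b\varphi_b$ respectively (so that $L(0)=\xi$). The `reduced Rubin lattice' of \cite[Def.~4.17, Rem.~4.18]{BS} is
\[ {\bigcap}_\cA^rM:=\{x\in\det(TM):\langle x,L^*(M)\rangle\subseteq\xi\}.\]

\begin{proposition}\label{modules}\
\begin{itemize}
\item[(i)] $L(M)$ is a lattice with $L(M)^{-1}=L^*(M)$, and it is equal to ${\bigcap}_\cA^rM$.
\item[(ii)] For a short exact sequence $M'\to M\to M''$ of locally-free modules, the isomorphism $\det(TM')\otimes\det(TM'')\cong\det(TM)$ maps $L(M')\otimes L(M'')$ onto $L(M)$.
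\end{itemize}
\end{proposition}

\begin{proof} Let $\mathfrak{a}$ be the ideal of $\xi$ generated by the values (\ref{pairing}). For each $\frp$, clearing denominators in a basis of $M_{(\frp)}$ and in its dual basis gives $x_a\in M$ and $\varphi_b\in M^*$ for which $(\varphi_b(x_a))_{a,b}$ is a scalar matrix with entry $s\in R\setminus\frp$. Thus $\mathfrak{a}$ contains $\nr(s)^r$ and hence, by Lemma \ref{xi}, a power of $s$. So $\mathfrak{a}\cap R$ lies in no prime of $R$, and $\mathfrak{a}=\xi$. Together with Lemma \ref{lattice}(i), this proves (i).

For (ii) we may take $M=M'\oplus M''$. Concatenating tuples of elements, and tuples of homomorphisms extended by zero, gives
\[ L(M')\otimes L(M'')\subseteq L(M)\quad\text{and}\quad L^*(M')\otimes L^*(M'')\subseteq L^*(M).\]
By Lemma \ref{lattice}(i), the second inclusion forces the first to be an equality.
\end{proof}

\section{Reduced determinant functors}\label{functors}

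\subsection{Statement of the main result}

\subsubsection{}Let $\DerC^{\rm lf}(\cA)$ be the category of bounded complexes of locally-free $\cA$-modules. Let $\Der^{\rm lf}(\cA)$ be the full subcategory of the derived category of $\cA$ whose objects are the complexes $C$ isomorphic to some $P$ in $\DerC^{\rm lf}(\cA)$. For such a complex we put
\[ \Delta(C):=\Det(TC).\]
This line has degree $\chi(C)\ud$, where $\chi(C):=\sum_n(-1)^n\rk(P^n)$. The complexes with $\chi(C)=0$ form the subcategory $\Der^{{\rm lf},0}(\cA)$. A subscript `is' means that only isomorphisms are retained.

We write $\cP(\xi,\ud)$ for the Picard category of pairs $(L,\alpha)$ with $L$ an invertible $\xi$-module and $\alpha\in\ZZ\ud$. Its morphisms are the isomorphisms between modules of equal degree, its product is $(L\otimes_\xi L',\alpha+\alpha')$, and its symmetry is given by the Koszul sign (\ref{sign}).

\begin{definition}\label{ext def} An `extended determinant functor' consists of a functor $\dd:\Der^{\rm lf}(\cA)_{\rm is}\to\cP(\xi,\ud)$, an identification of $\dd(0)$ with $(\xi,0)$, and an isomorphism $j:\dd(X)\otimes\dd(Z)\to\dd(Y)$ for each short exact sequence of complexes $X\xrightarrow{u}Y\xrightarrow{v}Z$ with $X$, $Y$ and $Z$ in $\Der^{\rm lf}(\cA)$. One requires that
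\begin{itemize}
\item[(a)] $j$ commutes with quasi-isomorphisms of short exact sequences;
\item[(b)] $j=\dd(u)$ if $Z$ is acyclic, and $j=\dd(v)^{-1}$ if $X$ is acyclic;
\item[(c)] the assertion of Proposition \ref{nine}(ii) holds for $\dd$ and every diagram (\ref{3x3}) of short exact sequences of complexes that belong to $\Der^{\rm lf}(\cA)$.
\end{itemize}
\end{definition}

This is \cite[Def.~5.13]{BS}, where the inverse of $j$ is used. The remaining condition there is that the restriction to modules be a determinant functor in the sense of \cite[Def.~5.7]{BS}. That is the special case of (a), (b) and (c) for complexes concentrated in degree zero.

\subsubsection{}The result to be proved is the following.

\begin{theorem}[{cf.\ \cite[Th.~5.4]{BS}}]\label{main} Each choice of $\varpi$ determines a canonical extended determinant functor
\[ \dd_{\cA,\varpi}:\Der^{\rm lf}(\cA)_{\rm is}\to\cP(\xi(\cA),\ud)\]
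with the following properties.
\begin{itemize}
\item[(i)] Every exact triangle $C'\to C\to C''\to C'[1]$ in $\Der^{\rm lf}(\cA)$ induces a canonical isomorphism
\[ \dd_{\cA,\varpi}(C')\otimes\dd_{\cA,\varpi}(C'')\cong\dd_{\cA,\varpi}(C),\]
and these isomorphisms commute with isomorphisms of triangles.
\item[(ii)] Let $\cA\to\cB$ be a surjective homomorphism of $R$-orders, and let $\varpi'$ consist of the bases in $\varpi$ that belong to components of $F\otimes_R\cB$. If $C$ is in $\Der^{\rm lf}(\cA)$, then $\cB\otimes^{\mathbb L}_\cA C$ is in $\Der^{\rm lf}(\cB)$ and, canonically,
\[ \xi(\cB)\otimes_{\xi(\cA)}\dd_{\cA,\varpi}(C)\cong\dd_{\cB,\varpi'}(\cB\otimes^{\mathbb L}_\cA C).\]
\item[(iii)] If $M$ is locally-free of rank $r$, then the $\xi(\cA)$-module ${\bigcap}_\cA^rM$ is invertible and
\[ \dd_{\cA,\varpi}(M[0])=\bigl({\bigcap}_\cA^rM,\,{\rm rr}_A(M_F)\bigr).\]
\item[(iv)] On $\Der^{{\rm lf},0}(\cA)_{\rm is}$ the functor $\dd_{\cA,\varpi}$ does not depend on $\varpi$.
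\end{itemize}
\end{theorem}

\begin{remark}\label{grading} The target used in \cite{BS} is the category $\cP(\xi)$ of invertible modules graded by locally-constant functions on ${\rm Spec}(\xi)$. If $\ud={\rm rr}_A(A)$ is the pull-back of such a function to $I={\rm Spec}(\zeta(A))$, then $\cP(\xi,\ud)$ is a full Picard subcategory of $\cP(\xi)$, and Theorem \ref{main} is the statement of \cite{BS} as written.

It is asserted in \cite[Lem.~5.1]{BS} that this is always so. However, let $R=\ZZ$ and $\cA=\ZZ[G]$ with $G$ dihedral of order $8$, so that $A=\QQ^4\times{\rm M}_2(\QQ)$ and $\ud=(1,1,1,1,2)$. Each irreducible representation of $G$ is defined over $\ZZ$ and is unipotent modulo $2$. If $\epsilon$ is the augmentation and $N\in{\rm M}_n(\cA)$, then the $i$-th component of $\nr(N)$ is therefore congruent modulo $2$ to $\det(\epsilon(N))^{d_i}$, and so to $\det(\epsilon(N))$. Thus the five components of any element of $\xi$ have the same parity. It follows that ${\rm Spec}(\xi)$ is connected, and so the pair in (iii) is not an object of $\cP(\xi)$ when $M=\cA$. Assigning a different constant degree would not help: interchanging the summands of $\cA^2$ acts on ${\bigcap}^2_\cA\cA^2$ by $(-1,-1,-1,-1,1)$, whereas the symmetry of $\cP(\xi)$ would require $\pm1$.
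\end{remark}

\subsection{Lattices for complexes}

For $P$ in $\DerC^{\rm lf}(\cA)$ we define a lattice $L(P)$ in $\Delta(P)$ recursively. For a module $M$ placed in degree $n$ we take
\[ L(M[-n]):=L(M)^{(-1)^n}\subseteq\det(TM)^{(-1)^n}=\Delta(M[-n]).\]
If $P$ vanishes above degree $n$, then we use the short exact sequence
\begin{equation}\label{stupid} P^n[-n]\to P\to P^{<n}\end{equation}
to set $L(P):=j\bigl(L(P^n[-n])\otimes L(P^{<n})\bigr)$. By Lemma \ref{j lemma}, the choice of $n$ is immaterial and isomorphisms of complexes preserve these lattices. All the lines $\Delta(P)$ have degree in $\ZZ\ud$. By (\ref{sign}), therefore, the signs that arise from reordering or inverting their tensor products have no effect on lattices.

We shall also use the mapping cylinder of a morphism $f:P\to Q$ in $\DerC^{\rm lf}(\cA)$. Let $\iota:P\to N$ be the inclusion of $P$ in the acyclic complex $N:={\rm Cone}({\rm id}_P)$. Then $f=\pi\circ(f,\iota)$, where
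\begin{equation}\label{cylinder} P\xrightarrow{(f,\iota)}Q\oplus N\to K\quad\text{and}\quad N\to Q\oplus N\xrightarrow{\pi}Q\end{equation}
are the evident short exact sequences. Both lie in $\DerC^{\rm lf}(\cA)$, since $K^n\cong Q^n\oplus P^{n+1}$.

\begin{proposition}\label{complexes} The following claims hold in $\DerC^{\rm lf}(\cA)$.
\begin{itemize}
\item[(i)] For a short exact sequence $P'\to P\to P''$ one has $j\bigl(L(P')\otimes L(P'')\bigr)=L(P)$.
\item[(ii)] If $P$ is acyclic, then $L(P)=\xi$ inside $\Delta(P)=E$.
\item[(iii)] If $f:P\to Q$ is a quasi-isomorphism, then $\Delta(f)$ maps $L(P)$ onto $L(Q)$.
\end{itemize}
\end{proposition}

\begin{proof} For a sequence concentrated in one degree, (i) is Proposition \ref{modules}(ii) or, in odd degree, follows from it by inversion. In general, let $n$ be the top degree of $P$, and apply Proposition \ref{nine}(ii) to the diagram whose columns are the sequences (\ref{stupid}) for $P'$, $P$ and $P''$. The claim holds for the columns by definition, and for the first and third rows by induction on the number of non-zero terms. It therefore holds for the middle row.

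Turning to (ii), we note that for acyclic complexes $j$ is the multiplication map of $E$. So (i) gives $L(P\oplus Q)=L(P)L(Q)$ when $P$ and $Q$ are acyclic. For a locally-free module $M$, let $J_n(M)$ be the complex $M\xrightarrow{\rm id}M$ in degrees $n-1$ and $n$. The map $j$ of its sequence (\ref{stupid}) is the evaluation pairing, so $L(J_n(M))=\xi$.

Now let $P$ be acyclic and concentrated in degrees $m,\dots,n$, and put $M:=P^n$. We use induction on $n-m$. If $n-m\le1$, then $P\cong J_n(M)$. Otherwise we split the surjection $P^{n-1}\to M$ to write $P\cong U\oplus J_n(M)$, with $U$ concentrated in degrees $m,\dots,n-1$. The acyclic complex $Q:=U\oplus J_{n-1}(M)$ is concentrated in these same degrees, and it lies in $\DerC^{\rm lf}(\cA)$ because $Q^{n-1}=U^{n-1}\oplus M\cong P^{n-1}$. Since
\[ P\oplus J_{n-1}(M)\cong Q\oplus J_n(M),\]
we obtain $L(P)=L(Q)=\xi$.

In (iii) the complexes $K$ and $N$ in (\ref{cylinder}) are both acyclic. Claims (i) and (ii) and Lemma \ref{j lemma}(ii) then show that $\Delta((f,\iota))$ maps $L(P)$ onto $L(Q\oplus N)$, and that $\Delta(\pi)$ maps $L(Q\oplus N)$ onto $L(Q)$.
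\end{proof}

\subsection{The proof of Theorem \ref{main}}

\subsubsection{}Given $C$ in $\Der^{\rm lf}(\cA)$, choose an isomorphism $g:P\to C$ in the derived category with $P$ in $\DerC^{\rm lf}(\cA)$, and set
\[ L(C):=\Delta(g)\bigl(L(P)\bigr)\subseteq\Delta(C),\qquad \dd_{\cA,\varpi}(C):=\bigl(L(C),\chi(C)\ud\bigr).\]
Any morphism in the derived category between bounded complexes of projective modules is represented by a morphism of complexes. Proposition \ref{complexes}(iii) therefore shows that $L(C)$ is independent of $(P,g)$. It follows that $\Delta(h)$ maps $L(C)$ onto $L(C')$ for every isomorphism $h:C\to C'$, and we let $\dd_{\cA,\varpi}(h)$ be its restriction. This defines the functor, and (iii) follows from Proposition \ref{modules}(i) and Lemma \ref{lattice}(ii).

\subsubsection{}An exact triangle as in (i) gives the isomorphism $j:\Delta(C')\otimes\Delta(C'')\to\Delta(C)$. This depends only on the cohomology sequence, and so commutes with isomorphisms of triangles. Represent the first arrow of the triangle by a morphism $f$ in $\DerC^{\rm lf}(\cA)$. The triangle is then isomorphic to that of the first sequence in (\ref{cylinder}), and so Proposition \ref{complexes}(i) gives
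\[ j\bigl(L(C')\otimes L(C'')\bigr)=L(C).\]
Restricting $j$ proves (i).

In particular, this defines $j$ for every short exact sequence as in Definition \ref{ext def}. By Lemma \ref{lattice}(ii), the axioms of that definition can be checked in the ambient $E$-lines. There (a) and (b) are Lemma \ref{j lemma}, and (c) is Proposition \ref{nine}(ii).

\subsubsection{}In (ii) we can identify $\cB$ with $e\cA$ for a central idempotent $e$ of $A$. Then $\xi(\cB)=e\xi$ by Lemma \ref{xi}. For $P$ in $\DerC^{\rm lf}(\cA)$ the complex $\cB\otimes_\cA P$ lies in $\DerC^{\rm lf}(\cB)$, and
\[ eV^*\otimes_\cB(\cB\otimes_\cA P)=e\,TP.\]
Hence $\Delta(\cB\otimes^{\mathbb L}_\cA C)=e\Delta(C)$, naturally in $C$ and compatibly with $j$. For a locally-free module $M$ the map $M\to\cB\otimes_\cA M$ is surjective, so a comparison of generators gives $L(\cB\otimes_\cA M)=eL(M)$. Taking inverses and tensor products, we get $L(\cB\otimes^{\mathbb L}_\cA C)=eL(C)$. This module is $e\xi\otimes_\xi L(C)$ by Lemma \ref{lattice}(ii), which proves (ii).

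\subsubsection{}Finally, neither $\Delta$ nor $j$ involves the bases $\varpi$. A change of these bases multiplies $\wedge_tv_t^*$ by some $c\in E^\times$. It therefore multiplies $L(M)$ by $c^{\rk(M)}$ for each locally-free module $M$, and so multiplies $L(C)$ by $c^{\chi(C)}$. On $\Der^{{\rm lf},0}(\cA)_{\rm is}$ the two functors are thus equal.

A change of $(E,V)$ to $(E',V')$ reduces to this case. Enlarging the splitting fields alters neither the lattices nor the maps between them, so we may assume that $E=E'$, and we may then identify $V$ with $V'$. The resulting identification of functors does not depend on these auxiliary choices: on a complex $P$ in $\DerC^{\rm lf}(\cA)$ with $\chi(P)=0$, it is the alternating tensor product of the isomorphisms between the two lattices $L(P^n)$ that match their generators $\wedge_ax_a$. This proves (iv), and with it the theorem. \qed

\end{document}
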